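\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rmk}{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ou}{\overline{u}}
\newcommand{\ov}{\overline{v}}
\newcommand{\vertiii}[1]{{\vert\kern-0.08em\vert\kern-0.08em\vert #1 \vert\kern-0.08em\vert\kern-0.08em\vert}}

\title{From repulsive random walks to a cross-diffusion system:\\
a short proof of stability and approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

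\begin{document}
\maketitle

\begin{abstract}
Bansaye, Moussa and Mu\~noz-Hern\'andez proved that, under a smallness
condition, bounded solutions of the conservative SKT system are stable, and
regular ones are approximated by repulsive random walks on $M$ sites with
$N\gg M^2$ individuals per site. We give a short and self-contained proof of both
theorems. We differentiate the mean square $H^{-1}$ distance between the empirical
measure of the walks and a local average of the solution. This gives an exact
identity on the continuous torus, and one pointwise inequality turns it into the
desired estimate. No discrete norm, Taylor expansion, martingale inequality or
Gronwall lemma is needed. The approximation theorem is obtained without any
regularity assumption, for all $M$ and $N$, and with $1/N$ in place of $M^2/N$.
\end{abstract}

\section{Introduction and notation}

Shigesada, Kawasaki and Teramoto \cite{SKT} described the segregation of two
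species by letting each of them move faster where the other one is abundant.
Without reactions and self-diffusion, their model (the \emph{SKT system}) reads
\begin{equation}\label{eq:SKT}
\left\{
\begin{aligned}
\partial_t u&=\Delta(d_1u+a_{12}uv),\\
\partial_t v&=\Delta(d_2v+a_{21}uv),
\end{aligned}
\right.
\end{equation}
where $u,v\geq0$ are the two densities and $d_1,d_2,a_{12},a_{21}$ are positive
constants. Regular solutions exist for short times by the theory of Amann
\cite{Amann}, and global weak solutions are provided by the entropy method
\cite{CJ}. We are concerned here with the stability of bounded solutions and with
their approximation by a population of interacting individuals.

\subsection{Objectives and state of the art}

Two families of microscopic models lead to SKT systems.
\begin{enumerate}[label=(\roman*)]
\item In continuous space, individuals interact through a kernel. Fontbona and
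M\'el\'eard \cite{FM} obtained a non-local system in this way. In \cite{CDHJ} the
kernel shrinks as the population grows, and the limit is local.

\item On a lattice, individuals interact when they share a site. Daus, Desvillettes
and Dietert \cite{DDD} went formally from a Markov chain to a semi-discrete system,
and rigorously from there to the PDE. Bansaye, Moussa and Mu\~noz-Hern\'andez
\cite{BMM} then gave a complete and quantitative derivation of \eqref{eq:SKT} in
dimension one, with $M$ sites and $N\gg M^2$ individuals per site. Bansaye,
Bertolino and Moussa \cite{BBM} added births, deaths and more general motion rates,
and removed the constraint between $M$ and $N$.
\end{enumerate}

Our objective is a simpler proof of the two theorems of \cite{BMM}. The first one is
a stability estimate for \eqref{eq:SKT}, based on a duality lemma in the tradition of
Pierre and Schmitt \cite{PS}. The second one, the approximation theorem, is proved in
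\cite{BMM} by rebuilding this estimate on the lattice. One introduces a discrete
$H^{-1}$ norm and compares it with the continuous one by finite element arguments.
One proves discrete duality lemmas, with regular and then with singular sources. One
samples the solution on the grid and bounds the consistency error, which is where
$H^3$ regularity is used. A martingale estimate and a nonlinear Gronwall lemma
conclude. The proof in \cite{BBM}, the only other one that we know of, also goes
through a discrete $H^{-1}$ norm, semi-discrete stability and martingale estimates.

We show that nothing has to be rebuilt on the lattice. Write the first equation of
\eqref{eq:SKT} as $\partial_tu=\Delta F_1(u,v)$, and let $K$ be the average over a
window of length $1/M$. If $\nu$ is the empirical measure of the first species, then
$U=K\nu$ is its density, seen as a step function. Let $V$ be the density of the second
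species. Then, without any error term,
\[
\text{the drift of }\nu\text{ is }\Delta K F_1(U,V),\qquad
\text{and the derivative of }Ku\text{ is }\Delta K F_1(u,v).
\]
The same operator $\Delta K$ appears twice, so we compare $\nu$ with $Ku$, in the usual
space $H^{-1}(\T)$. In the energy identity for $\nu-Ku$, the symmetric operator $K$
passes to the other factor and changes $\nu$ into $U$. What remains is the integrand
of the deterministic stability proof, in which the discretization and the noise only
shift one scalar parameter. Hence a single inequality between real numbers gives both
theorems.

Several ingredients are borrowed. That inequality (Lemma~\ref{lem:point}) is a
pointwise form of the computation behind Lemma~1 and Theorem~1 of \cite{BMM}. That
jumps should be measured in $H^{-1}$ to get rid of the condition $N\gg M^2$ was
observed in \cite{BBM}, where earlier work of Blount is credited. Differentiating a
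mean square $H^{-1}$ distance is a known route to hydrodynamic limits, see for instance
\cite{GOVW}. The use of local (Steklov) averages to turn derivatives into finite
differences is classical in numerical analysis \cite{JS}. Our contribution is the
comparison of $\nu$ with $Ku$ and the resulting identity
(Proposition~\ref{prop:identity}). No result from these references is used in the
proofs.

Section~\ref{sec:main} defines the process and states the theorems.
Section~\ref{sec:duality} proves the pointwise inequality and the stability theorem,
and records some elementary properties of $K$. Section~\ref{sec:quant} proves the
approximation theorem. The appendix contains two complements, on which these proofs do
not depend.

\subsection{Notation}

\subsubsection*{Functions}

Let $\T=\RR/\ZZ$ and $Q_T=[0,T]\times\T^d$. For a real distribution $f$ on $\T^d$, we
write $\widehat f(k)$ for its Fourier coefficients and $[f]=\widehat f(0)$ for its mean.
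The norm of $L^2(\T^d)$ is $\|\cdot\|_2$. The norm of $H^{-1}(\T^d)$ is
\[
\|f\|_{-1}^2=[f]^2+\sum_{k\neq0}\frac{|\widehat f(k)|^2}{4\pi^2|k|^2},
\]
and $(\cdot|\cdot)_{-1}$ is the associated inner product. If
$\langle\cdot,\cdot\rangle$ denotes the duality bracket, then
\begin{equation}\label{eq:ipp}
(f|\Delta g)_{-1}=-\langle f-[f],g\rangle\qquad\text{for }f\in H^{-1},\ g\in H^1.
\end{equation}
When $d=1$ we also have $\|g'\|_{-1}^2=[g^2]-[g]^2$ for $g\in L^2$. As in \cite{BMM},
a random or deterministic function $Z$ on $Q_T$ is measured by
\[
\vertiii{Z}_T^2=\sup_{t\in[0,T]}\EE\|Z(t)\|_{-1}^2+\EE\|Z\|_{L^2(Q_T)}^2 .
\]

\subsubsection*{Solutions}

We set
\[
\mu_1(v)=d_1+a_{12}v,\quad \mu_2(u)=d_2+a_{21}u,\quad
F_1(u,v)=\mu_1(v)u,\quad F_2(u,v)=\mu_2(u)v .
\]
A \emph{bounded solution} is a non-negative weak solution $(u,v)\in L^\infty(Q_T)^2$ of
\eqref{eq:SKT}. After a modification on a negligible set of times, this means that for
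every $t\in[0,T]$, in the sense of distributions on $\T^d$,
\begin{equation}\label{eq:weak}
u(t)=u_0+\Delta\int_0^tF_1(u,v)\,\dd s,\qquad
v(t)=v_0+\Delta\int_0^tF_2(u,v)\,\dd s .
\end{equation}
In particular $[u(t)]$ and $[v(t)]$ are constant. By weak continuity in time,
$0\leq u(t)\leq\|u\|_{L^\infty(Q_T)}$ for every $t$, and likewise for $v$.

\section{Main objects and results}\label{sec:main}

\subsection{The random walks}

Let $M,N\geq1$ be integers and $h=1/M$. The sites are the points $x_j=jh\in\T$, for
$j\in\ZZ/M\ZZ$, and $(\bm{\mathrm e}_j)_j$ is the canonical basis of $\RR^M$. The process
$(\bm U,\bm V)=(\bm U^{M,N},\bm V^{M,N})$ is the continuous time Markov chain on
$(N^{-1}\NN)^M\times(N^{-1}\NN)^M$ in which, for each $j$ and each $\theta\in\{-1,1\}$,
\begin{equation}\label{eq:rates}
\begin{array}{lcl}
\bm U\mapsto\bm U+N^{-1}(\bm{\mathrm e}_{j+\theta}-\bm{\mathrm e}_j)
&\text{at rate}&NM^2F_1(U_j,V_j),\\[2pt]
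\bm V\mapsto\bm V+N^{-1}(\bm{\mathrm e}_{j+\theta}-\bm{\mathrm e}_j)
&\text{at rate}&NM^2F_2(U_j,V_j).
\end{array}
\end{equation}
In \cite{BMM} this chain is built from Poisson random measures. We only apply its
generator to functions of one species at a time, so it is irrelevant whether the
construction lets the two species jump simultaneously. The initial state may be random,
and we assume that for some constant $C_0$,
\begin{equation}\label{eq:mass}
\frac1M\sum_j\bigl(U_j(0)+V_j(0)\bigr)\leq C_0\qquad\text{almost surely.}
\end{equation}
Each species keeps its total mass. Thus \eqref{eq:mass} holds at all times, and the
chain lives on a finite set.

For $\bm y\in\RR^M$, let $\pi_M(\bm y)$ be the continuous function on $\T$ which equals
$y_j$ at $x_j$ and is affine between consecutive sites. Finally, the averaging operator
$K=K_M$ is defined by
\[
Kf=\frac1h\int_{-h/2}^{h/2}f(\cdot-y)\,\dd y .
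\]

\subsection{Statements}

Both theorems concern a bounded solution $(u,v)$ such that
\begin{equation}\label{eq:small}
AB<\frac{d_1d_2}{a_{12}a_{21}},\qquad\text{where }A=\|u\|_{L^\infty(Q_T)}
\text{ and }B=\|v\|_{L^\infty(Q_T)} .
\end{equation}
The first one is \cite[Theorem 1]{BMM}.

\begin{thm}\label{thm:stab}
Let $d\geq1$ and $T>0$. Let $(u,v)$ and $(\ou,\ov)$ be bounded solutions, the first of
which satisfies \eqref{eq:small}. Then
\begin{multline*}
\vertiii{u-\ou}_T^2+\vertiii{v-\ov}_T^2\lesssim
\|u_0-\ou_0\|_{-1}^2+\|v_0-\ov_0\|_{-1}^2\\
+T\Bigl([u_0-\ou_0]^2\,\|\mu_1(\ov_0)\|_{L^1(\T^d)}
+[v_0-\ov_0]^2\,\|\mu_2(\ou_0)\|_{L^1(\T^d)}\Bigr),
\end{multline*}
with a constant depending only on $d_i,a_{ij},A,B$. In particular, $(u,v)$ is the only
bounded solution starting from $(u_0,v_0)$.
\end{thm}

\begin{thm}\label{thm:main}
Let $d=1$ and $T>0$. Let $(u,v)$ be a bounded solution satisfying \eqref{eq:small}, and
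assume \eqref{eq:mass}. Then for all $M,N\geq1$,
\begin{multline*}
\vertiii{\pi_M(\bm U^{M,N})-u}_T^2+\vertiii{\pi_M(\bm V^{M,N})-v}_T^2\\
\lesssim\EE\Bigl(\|\pi_M(\bm U^{M,N}(0))-u_0\|_{-1}^2
+\|\pi_M(\bm V^{M,N}(0))-v_0\|_{-1}^2\Bigr)+\delta_M+\frac1N,
\end{multline*}
with a constant depending only on $C_0,T,d_i,a_{ij},A,B$, and where
\begin{equation}\label{eq:delta}
\delta_M=\frac1M+\|K_Mu-u\|_{L^2(Q_T)}^2+\|K_Mv-v\|_{L^2(Q_T)}^2 .
\end{equation}
\end{thm}

The sequence $(\delta_M)_M$ depends only on $(u,v)$. It tends to $0$ because
translations are continuous in $L^2(Q_T)$. This has the following consequence.

\begin{cor}
In the setting of Theorem~\ref{thm:main}, let $M$ and $N$ tend to infinity in any way,
with $C_0$ fixed. If the initial error tends to $0$, then $\pi_M(\bm U^{M,N})\to u$ and
$\pi_M(\bm V^{M,N})\to v$ for $\vertiii{\cdot}_T$.
\end{cor}

\begin{rmk}
Theorem~\ref{thm:main} contains \cite[Theorem 2]{BMM}. The latter assumes in addition
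that $u,v\in L^2(0,T;H^3(\T))$, that $u_0,v_0\in H^3(\T)$ and that $N\geq\mathrm{D}M^2$
for some constant $\mathrm D$, and it has $M^2/N$ in place of $1/N$. Theorem~3 of
\cite{BBM} also requires a regular solution, and has $N^{-1/2}$ in place of $1/N$.
However, it allows reactions and puts the supremum in time inside the expectation, and
we do not recover these two features.
\end{rmk}

\section{Duality estimates}\label{sec:duality}

\subsection{A pointwise inequality}

The smallness condition is used only in the next lemma, in which all letters denote
real numbers.

\begin{lem}\label{lem:point}
Let $A,B\geq0$ satisfy $a_{12}a_{21}AB<d_1d_2$. There exist $\lambda,c>0$, depending
only on $d_i,a_{ij},A,B$, with the following property. Let $u\in[0,A]$, $v\in[0,B]$ and
$\ou,\ov\geq0$, and set
\[
z=\ou-u,\qquad w=\ov-v,\qquad G_i=F_i(\ou,\ov)-F_i(u,v).
\]
Then for all $p_1,p_2\in\RR$,
\begin{equation}\label{eq:point}
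2(z-p_1)G_1+2\lambda(w-p_2)G_2\geq
c(z^2+w^2)-\mu_1(\ov)p_1^2-\lambda\mu_2(\ou)p_2^2 .
\end{equation}
\end{lem}

\begin{proof}
We have $G_1=\mu z+f$, with $\mu=\mu_1(\ov)\geq d_1$ and $f=a_{12}uw$. Completing the
square,
\[
2(z-p_1)G_1=\mu z^2-\frac{f^2}{\mu}-\mu p_1^2+\frac{(\mu(z-p_1)+f)^2}{\mu}
\geq d_1z^2-\frac{(a_{12}A)^2}{d_1}w^2-\mu_1(\ov)p_1^2 .
\]
In the same way, $2(w-p_2)G_2\geq d_2w^2-(a_{21}B)^2z^2/d_2-\mu_2(\ou)p_2^2$. The
assumption allows us to choose $\lambda>0$ with $(a_{12}A)^2<\lambda d_1d_2$ and
$\lambda(a_{21}B)^2<d_1d_2$. Add $\lambda$ times the second inequality to the first
one: the coefficients of $z^2$ and $w^2$ are both positive.
\end{proof}

\subsection{The continuous setting}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Define the bounded functions $z,w,G_1,G_2$ on $Q_T$ as in Lemma~\ref{lem:point}. By
\eqref{eq:weak}, each $\widehat z(\cdot,k)$ is Lipschitz in time, with derivative
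$-4\pi^2|k|^2\widehat{G}_1(\cdot,k)$. So $[z]$ is constant and, for $k\neq0$,
\[
\frac{\dd}{\dd t}\frac{|\widehat z(t,k)|^2}{4\pi^2|k|^2}
=-2\,\mathrm{Re}\Bigl(\overline{\widehat z(t,k)}\,\widehat G_1(t,k)\Bigr).
\]
We integrate in time and sum over $k\neq0$. As $z,G_1\in L^2(Q_T)$, Parseval's formula
gives
\begin{equation}\label{eq:detid}
\|z(t)\|_{-1}^2+2\int_{Q_t}(z-[z_0])\,G_1=\|z_0\|_{-1}^2 .
\end{equation}
Add $\lambda$ times the same identity for $w$, and use \eqref{eq:point} with
$p_1=[z_0]$ and $p_2=[w_0]$. Since $[\ou]$ and $[\ov]$ are constant, we get for all
$t\leq T$
\begin{multline*}
\|z(t)\|_{-1}^2+\lambda\|w(t)\|_{-1}^2+c\int_{Q_t}(z^2+w^2)\\
\leq\|z_0\|_{-1}^2+\lambda\|w_0\|_{-1}^2
+T\bigl([z_0]^2[\mu_1(\ov_0)]+\lambda[w_0]^2[\mu_2(\ou_0)]\bigr).\qedhere
\end{multline*}
\end{proof}

\subsection{The averaging operator}

From now on $d=1$. The operator $K$ multiplies the $k$-th Fourier coefficient by
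$\sin(\pi kh)/(\pi kh)$. Hence it is symmetric, commutes with $\Delta$, preserves the
mean, and has norm $1$ on $L^2$ and on $H^{-1}$. It also maps $H^{-1}$ into $L^2$, and
$L^2$ into $H^1$, continuously.

To $\bm y\in\RR^M$ we attach the measure $\nu(\bm y)=h\sum_jy_j\delta_{x_j}$, and the
step function $\sigma(\bm y)$ equal to $y_j$ on the arc of length $h$ centered at $x_j$.
Dirac masses belong to $H^{-1}(\T)$, which is why we work in dimension one.

\begin{lem}\label{lem:K}
Let $\bm y\in\RR^M$, $x\in\T$ and $r\in[-1,1]$, and let $\rho$ be a finite non-negative
measure on $\T$. Then
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $K\nu(\bm y)=\sigma(\bm y)$ and $K^2\nu(\bm y)=\pi_M(\bm y)$;
\item $\Delta K^2\delta_x=h^{-2}(\delta_{x+h}+\delta_{x-h}-2\delta_x)$;
\item $\|\delta_{x+r}-\delta_x\|_{-1}^2=|r|(1-|r|)$;
\item $\|K\rho-\rho\|_{-1}\leq[\rho]\sqrt h$.
\end{enumerate}
\end{lem}

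\begin{proof}
The function $hK\delta_x$ is the indicator of the arc of length $h$ centered at $x$, and
$hK^2\delta_x$ is the periodized hat function $(1-|\cdot-x|/h)^+$. This gives (a) and
(b). Up to a sign, $\delta_{x+r}-\delta_x$ is the derivative of the indicator $g$ of an
arc of length $|r|$, and $[g^2]-[g]^2=|r|(1-|r|)$. This is (c). Finally,
\[
K\rho-\rho=\int_\T\frac1h\int_{-h/2}^{h/2}(\delta_{x+r}-\delta_x)\,\dd r\,\rho(\dd x),
\]
so (d) follows from (c) and the triangle inequality.
\end{proof}

\section{The energy identity and proof of Theorem~\ref{thm:main}}\label{sec:quant}

Fix $M$, $N$ and the solution $(u,v)$. We use the step functions $U=\sigma(\bm U)$ and
$V=\sigma(\bm V)$, and their gaps to the solution,
\[
Z=U-u,\qquad W=V-v,\qquad G_i=F_i(U,V)-F_i(u,v).
\]
The quantities that we differentiate are the $H^{-1}$ norms of
\[
X=\nu(\bm U)-Ku,\qquad Y=\nu(\bm V)-Kv .
\]
Their means $[X]$ and $[Y]$ do not depend on time. We set $\kappa=(1-h)/N$ and
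\[
P_1=(K^2u-u)+[X]+\kappa,\qquad P_2=(K^2v-v)+[Y]+\kappa .
\]
Here is the counterpart of \eqref{eq:detid} for the random walks.

\begin{prop}\label{prop:identity}
The function $t\mapsto\EE\|X(t)\|_{-1}^2$ is Lipschitz on $[0,T]$, and almost everywhere
\begin{equation}\label{eq:identity}
\frac{\dd}{\dd t}\EE\|X\|_{-1}^2+2\,\EE\int_\T(Z-P_1)\,G_1=2\kappa\int_\T F_1(u,v).
\end{equation}
The same holds with $(Y,W,P_2,G_2,F_2)$ in place of $(X,Z,P_1,G_1,F_1)$.
\end{prop}

\begin{proof}
Since $\Delta K$ is bounded from $L^2$ to $H^{-1}$, \eqref{eq:weak} shows that
$t\mapsto Ku(t)$ is Lipschitz in $H^{-1}$, with derivative $\Delta KF_1(u,v)$ almost
everywhere. Therefore
\[
\EE\|X(t)\|_{-1}^2=\sum_{(\bm a,\bm b)}
\PP\bigl((\bm U(t),\bm V(t))=(\bm a,\bm b)\bigr)\,\|\nu(\bm a)-Ku(t)\|_{-1}^2
\]
is a finite sum of products of Lipschitz functions. By \eqref{eq:rates}, the measure
$\nu(\bm U)$ jumps by
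\[
\xi_{j,\theta}=\frac hN(\delta_{x_j+\theta h}-\delta_{x_j})
\qquad\text{at rate}\qquad\eta_j=\frac N{h^2}F_1(U_j,V_j).
\]
The product rule and Kolmogorov's forward equation thus give
\begin{equation}\label{eq:kolmo}
\frac{\dd}{\dd t}\EE\|X\|_{-1}^2
=\EE\Bigl(2\Bigl(X\,\Big|\,\sum_{j,\theta}\eta_j\xi_{j,\theta}-\Delta KF_1(u,v)\Bigr)_{-1}
+\sum_{j,\theta}\eta_j\|\xi_{j,\theta}\|_{-1}^2\Bigr).
\end{equation}
The function $F_1(U,V)$ is the step function with values $F_1(U_j,V_j)$. So
Lemma~\ref{lem:K}\,(a)--(c) computes both sums exactly:
\begin{align*}
\sum_{j,\theta}\eta_j\xi_{j,\theta}
&=h\sum_jF_1(U_j,V_j)\,\Delta K^2\delta_{x_j}=\Delta KF_1(U,V),\\
\sum_{j,\theta}\eta_j\|\xi_{j,\theta}\|_{-1}^2
&=2\sum_j\frac N{h^2}F_1(U_j,V_j)\,\frac{h^2}{N^2}\,h(1-h)=2\kappa\int_\T F_1(U,V).
\end{align*}
The right-hand side of \eqref{eq:kolmo} is therefore the expectation of
\[
2(X|\Delta KG_1)_{-1}+2\kappa\int_\T G_1+2\kappa\int_\T F_1(u,v).
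\]
By \eqref{eq:ipp} and the symmetry of $K$, we have
$(X|\Delta KG_1)_{-1}=-\int_\T(KX-[X])\,G_1$. As $KX=U-K^2u=Z-(K^2u-u)$, this is
\eqref{eq:identity}. The two species play symmetric roles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda,c$ be given by Lemma~\ref{lem:point}, and let $C$ denote constants which
depend only on $C_0,d_i,a_{ij},A,B$.

\medskip
\noindent\emph{Step 1: estimate of $X,Y,Z,W$.}
Set $\psi=\EE\|X\|_{-1}^2+\lambda\,\EE\|Y\|_{-1}^2$. We combine the two identities of
Proposition~\ref{prop:identity} and apply \eqref{eq:point} pointwise, with
$(\ou,\ov,p_1,p_2)=(U,V,P_1,P_2)$. This gives
\begin{equation}\label{eq:psi}
\psi'+c\,\EE\bigl(\|Z\|_2^2+\|W\|_2^2\bigr)
\leq\EE\int_\T\bigl(\mu_1(V)P_1^2+\lambda\mu_2(U)P_2^2\bigr)+\frac CN .
\end{equation}
Write $e=K^2u-u$, so that $|e|\leq A$ and $\|e\|_2\leq2\|Ku-u\|_2$. We have
\[
P_1^2\leq3e^2+3\|X(0)\|_{-1}^2+\frac3N,\qquad
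\int_\T\mu_1(V)\leq\mu_1(C_0),\qquad
\mu_1(V)e^2\leq\mu_1(B)e^2+a_{12}A|e||W|,
\]
the last bound because $V\leq B+|W|$. By Young's inequality,
\[
\int_\T\mu_1(V)P_1^2\leq\frac c2\|W\|_2^2
+C\Bigl(\|Ku-u\|_2^2+\|X(0)\|_{-1}^2+\frac1N\Bigr).
\]
The term $\lambda\int_\T\mu_2(U)P_2^2$ obeys the same bound with $(Z,v,Y)$ in place of
$(W,u,X)$. We absorb $\frac c2\EE(\|Z\|_2^2+\|W\|_2^2)$ in the left-hand side of
\eqref{eq:psi} and integrate in time:
\begin{equation}\label{eq:core}
\sup_{[0,T]}\psi+\EE\int_{Q_T}(Z^2+W^2)
\lesssim\psi(0)+\|Ku-u\|_{L^2(Q_T)}^2+\|Kv-v\|_{L^2(Q_T)}^2+\frac1N .
\end{equation}

\noindent\emph{Step 2: return to $\pi_M$.}
Write $\nu=\nu(\bm U)$. By Lemma~\ref{lem:K}\,(a),
\begin{align}
\pi_M(\bm U)-u&=KZ+(Ku-u),\label{eq:back1}\\
\pi_M(\bm U)-u&=X+(K+\mathrm{Id})(K\nu-\nu)+(Ku-u).\label{eq:back2}
\end{align}
From \eqref{eq:back1}, $\|\pi_M(\bm U)-u\|_2\leq\|Z\|_2+\|Ku-u\|_2$. From
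\eqref{eq:back2} and Lemma~\ref{lem:K}\,(d), applied to $\nu$ and to $u$, the norms
$\|\pi_M(\bm U)-u\|_{-1}$ and $\|X\|_{-1}$ differ by at most $(2C_0+A)\sqrt h$. This holds
at every time, including $t=0$. Inserting these bounds and their analogues for $\bm V$ on
both sides of \eqref{eq:core} proves the theorem.
\end{proof}

\section{Appendix}

\subsection{A better rate in $M$}

It is remarked in \cite{BMM} that one can take $\delta_M=O(M^{-2})$ when
$u,v\in L^2(0,T;C^4(\T))$. We recover this as soon as $u,v\in L^2(0,T;H^1(\T))$.

\begin{prop}
Theorem~\ref{thm:main} holds with $1/M^2$ in place of $1/M$ in \eqref{eq:delta}. If
$u,v\in L^2(0,T;H^1(\T))$, the resulting $\delta_M$ is $O(M^{-2})$.
\end{prop}

\begin{proof}
The inequality $|1-\frac{\sin s}s|\leq|s|$ gives $\|Kf-f\|_2\leq h\|f'\|_2$ and
$\|Kf-f\|_{-1}\leq h\|f\|_2$. The first bound proves the second assertion. For the first
assertion, we only need to refine the comparison of $H^{-1}$ norms in Step~2. Since
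$\pi_M(\bm U)-u=K^2X+(K^3u-u)$, we have $\|\pi_M(\bm U)-u\|_{-1}\leq\|X\|_{-1}+3hA$ at
all times.

For the converse we work at $t=0$ and set $\varphi=\pi_M(\bm U(0))$. The measure
$K\nu-\nu$ has a primitive which vanishes at the points $x_j\pm h/2$ and is bounded in
absolute value by $hU$. Hence $\|K\nu-\nu\|_{-1}\leq h\|U\|_2$. Integration between
consecutive sites gives $\|U\|_2^2\leq3\|\varphi\|_2^2$ and
$\|\varphi'\|_2^2\leq4h^{-2}\|U\|_2^2$, so that
$[\varphi]^2+\|\varphi'\|_2^2\leq16h^{-2}\|\varphi\|_2^2$. Consequently
\[
\|\varphi\|_2^2=\int_\T(\varphi-u_0)\varphi+\int_\T u_0\varphi
\leq\Bigl(\frac4h\|\varphi-u_0\|_{-1}+A\Bigr)\|\varphi\|_2 .
\]
Thus $\|K\nu-\nu\|_{-1}\lesssim\|\varphi-u_0\|_{-1}+hA$, and \eqref{eq:back2} yields
$\|X(0)\|_{-1}\lesssim\|\varphi-u_0\|_{-1}+hA$. The same applies to $\bm V$.
\end{proof}

\subsection{A weaker smallness condition}

Any improvement of Lemma~\ref{lem:point} passes directly to both theorems. The following
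one covers in particular the case of equality in \eqref{eq:small}, which is the object of
a remark in \cite{BMM}.

\begin{prop}
Theorems~\ref{thm:stab} and~\ref{thm:main} hold under the condition
$a_{12}a_{21}AB<4d_1d_2$.
\end{prop}

\begin{proof}
It suffices to prove \eqref{eq:point} with its last two terms multiplied by a constant
$L$, since this only changes the constants in the proofs. We may assume $A,B>0$. With the
notation of Lemma~\ref{lem:point}, set $\lambda=a_{12}A/(a_{21}B)$ and
$R=\ou\,\ov-uv=\ov z+uw=\ou w+vz$. Then
\[
S\coloneqq zG_1+\lambda wG_2=d_1z^2+\lambda d_2w^2+\frac{a_{12}}B(Bz+Aw)R .
\]
If $zw\geq0$, then $(Bz+Aw)R\geq0$. If $zw<0$, the two expressions of $R$ show that it
lies between $Bz$ and $Aw$. So does $Bz+Aw$, and therefore $(Bz+Aw)R\geq-AB|zw|$. In both
cases
\[
S\geq d_1z^2+\lambda d_2w^2-a_{12}A|zw|\geq c(z^2+w^2)
\]
for some $c>0$, because $(a_{12}A)^2<4\lambda d_1d_2$.

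Write $\mu_1=\mu_1(\ov)$ and $\mu_2=\mu_2(\ou)$. We also have
$S=\mu_1z^2+\lambda\mu_2w^2+(a_{12}u+\lambda a_{21}v)zw$, whence
$\mu_1z^2+\lambda\mu_2w^2\lesssim S$. As $G_1=\mu_1z+a_{12}uw$ and
$G_2=\mu_2w+a_{21}vz$, it follows that $G_1^2/\mu_1+\lambda G_2^2/\mu_2\leq LS$ for some
constant $L$. Young's inequality gives
$2p_1G_1+2\lambda p_2G_2\leq S+L(\mu_1p_1^2+\lambda\mu_2p_2^2)$, and subtracting this from
$2S$ ends the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amann}
H.~Amann.
Dynamic theory of quasilinear parabolic equations. II. Reaction-diffusion systems.
\emph{Differential Integral Equations} 3 (1990), 13--75.

\bibitem{BBM}
V.~Bansaye, A.~Bertolino and A.~Moussa.
Stability of non-conservative cross diffusion model and approximation by stochastic
particle systems. arXiv:2510.07138 (2025).

\bibitem{BMM}
V.~Bansaye, A.~Moussa and F.~Mu\~noz-Hern\'andez.
Stability of a cross-diffusion system and approximation by repulsive random walks: a
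duality approach. \emph{J. Eur. Math. Soc.}, DOI 10.4171/JEMS/1540. Statements are
numbered as in arXiv:2109.07146.

\bibitem{CDHJ}
L.~Chen, E.~S. Daus, A.~Holzinger and A.~J\"ungel.
Rigorous derivation of population cross-diffusion systems from moderately interacting
particle systems. \emph{J. Nonlinear Sci.} 31 (2021); arXiv:2010.12389.

\bibitem{CJ}
L.~Chen and A.~J\"ungel.
Analysis of a parabolic cross-diffusion population model without self-diffusion.
\emph{J. Differential Equations} 224 (2006), 39--59.

\bibitem{DDD}
E.~S. Daus, L.~Desvillettes and H.~Dietert.
About the entropic structure of detailed balanced multi-species cross-diffusion
equations. \emph{J. Differential Equations} 266 (2019), 3861--3882.

\bibitem{FM}
J.~Fontbona and S.~M\'el\'eard.
Non local Lotka--Volterra system with cross-diffusion in an heterogeneous medium.
\emph{J. Math. Biol.} 70 (2015), 829--854.

\bibitem{GOVW}
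N.~Grunewald, F.~Otto, C.~Villani and M.~G. Westdickenberg.
A two-scale approach to logarithmic Sobolev inequalities and the hydrodynamic limit.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 45 (2009), 302--351.

\bibitem{JS}
B.~S. Jovanovi\'c and E.~S\"uli.
\emph{Analysis of Finite Difference Schemes}.
Springer Series in Computational Mathematics 46, Springer, 2014.

\bibitem{PS}
M.~Pierre and D.~Schmitt.
Blowup in reaction-diffusion systems with dissipation of mass.
\emph{SIAM J. Math. Anal.} 28 (1997), 259--269.

\bibitem{SKT}
N.~Shigesada, K.~Kawasaki and E.~Teramoto.
Spatial segregation of interacting species.
\emph{J. Theoret. Biol.} 79 (1979), 83--99.

\end{thebibliography}

\end{document}
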